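\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Kneser's theorem and extendability of matchings in association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $p$-factor-critical if the deletion of any $p$ vertices leaves a graph with a perfect matching. We determine, for every connected graph in a symmetric association scheme, the values of $p$ for which this holds: apart from parity, the only obstruction is a block of imprimitivity with few neighbors. It follows that such a graph of even order and valency $k$ is $\lfloor k/4\rfloor$-extendable, and is $(\lceil k/2\rceil-1)$-extendable when the scheme is primitive. Both bounds are sharp. The conjecture of Cioab\u{a}, Koolen and Li on distance-regular graphs also follows. We find the exact extendability in the bipartite case, and we show that a matching of size linear in $k$ can be extended while avoiding a matching of size quadratic in $k$.

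The proofs rest on a generalization of Kneser's addition theorem from finite abelian groups to all commutative association schemes. For arbitrary non-empty sets of points $A$ and $B$, the classes that meet $A\times B$ have total valency at least $|A|+|B|-h$, where $h$ is the valency of the stabilizer of their union.
\end{abstract}

\section{Introduction}

We follow \cite{BCN} for association schemes and distance-regular graphs and \cite{LP} for matchings. By a graph in an association scheme we mean the graph formed by one non-identity class of a symmetric scheme. Distance-regular graphs are the best known examples. Throughout, $v$ is the number of vertices and $k$ is the valency. For a set $C$ of vertices, $N(C)$ is the set of vertices with a neighbor in $C$, and $\partial C$ is the number of edges with exactly one endpoint in $C$.

Let $t<v/2$. A connected graph with a perfect matching is $t$-extendable if each matching with $t$ edges lies in a perfect matching (Plummer \cite{P80}), and the largest such $t$ is its extendability. A graph $G$ of odd order is $t$-near-extendable if $G-x$ has a perfect matching through any prescribed matching of size $t$, for every vertex $x$ (see \cite{Yu}). A graph is $p$-factor-critical if $G-U$ has a perfect matching for every set $U$ of $p$ vertices (see \cite{Favaron}). Clearly a connected $2t$-factor-critical graph is $t$-extendable.

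Godsil \cite{Godsil} conjectured that a connected graph in an association scheme is $k$-edge-connected, and Brouwer \cite{Brouwer} that it is $k$-connected. For distance-regular graphs these statements are due to Brouwer and Haemers \cite{BH} and to Brouwer and Koolen \cite{BK}. Cioab\u{a}, Koolen and Li \cite{CKL} used them to bound the extendability of distance-regular graphs of even order and diameter at least $3$. They conjectured the lower bound $\lceil k/2\rceil-1$, which Cioab\u{a} and Li \cite{CL} had earlier proposed for primitive strongly regular graphs. They also asked about matching extension with forbidden edges in association schemes, and observed that in this generality even the existence of a perfect matching was open.

Several of these problems have been solved recently. Sun, Yang and Xu \cite{SYX} proved Godsil's conjecture, and Li and Zhang \cite{LiZhang} proved Brouwer's. Romaniello \cite{Rom} and Li and Zhao \cite{LiZhao} showed that a primitive strongly regular graph keeps a perfect matching after the deletion of fewer than $k$ vertices, if an even number remain. This settles the conjecture in \cite{CL}, and \cite{Rom} also finds the exact extendability of these graphs. Both proofs depend on the graph having three eigenvalues. For general schemes, the best result known to us is $1$-extendability, which follows from \cite{SYX} and a theorem of Plesn\'{i}k \cite{Plesnik}.

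In this paper, we solve the vertex deletion problem for all symmetric schemes. For a connected graph $G$ in such a scheme, put
\begin{equation}\label{sigma}
\sigma(G)=\min_P\,\bigl(|N(P)|-|P|\bigr),
\end{equation}
where $P$ runs over the blocks of imprimitivity of the scheme other than the whole vertex set, singletons included. This number can be read off from the intersection numbers. It equals $k-1$ in a primitive scheme and is at least $k/2$ whenever $G$ is not bipartite. In Section 3, we prove that for $0\le p\le v-2$ with $p\equiv v\pmod 2$,
\[
G \text{ is $p$-factor-critical if and only if } p\le\sigma(G).
\]
From this we obtain sharp lower bounds for the extendability and the conjecture of \cite{CKL}. We also determine the extendability of bipartite graphs in schemes and answer the question on forbidden edges.

The main tool is proved in Section 2. Kneser's theorem \cite{Kneser} says that non-empty subsets of a finite abelian group satisfy $|A+B|\ge |A|+|B|-|H|$, where $H$ is the stabilizer of $A+B$. We show that it holds in every commutative association scheme, although such a scheme may have no automorphisms and its subsets cannot be translated. Brouwer's conjecture for symmetric schemes is a special case. Two ingredients of our proof also appear in the proof of Li and Zhang \cite{LiZhang}: the level sets of a set averaged over the classes, and the positivity in Lemma \ref{basic}(ii), which goes back to Delsarte's theory \cite{Delsarte}. What is new is the weighted inequality of Lemma \ref{master}. It applies to any union of classes, it tolerates exceptional pairs, and it has a remainder term. The last two features control the non-singleton components in Tutte's theorem.

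\section{Kneser's theorem for association schemes}

In this section, $R_0,\dots,R_d$ are the classes of a commutative association scheme on a set $X$ of size $v$. The class $R_0$ is the identity and $R_i$ has valency $k_i$. A \emph{relation} is a union of classes. For a relation $T$, let $T(x)=\{y:(x,y)\in T\}$, $T(A)=\bigcup_{x\in A}T(x)$ and $\val T=|T(x)|$. The composition $TT'$ of two relations is a relation, and $TT'=T'T$. A \emph{parabolic} is a relation that is an equivalence relation, and its equivalence classes are called \emph{blocks}. The scheme is primitive if its only parabolics are $R_0$ and $X\times X$.

The \emph{stabilizer} of a non-empty relation $T$ is
\[
H(T)=\{(x,x'):T(x)=T(x')\}.
\]
It is a parabolic, because $|T(x)\cap T(x')|$ depends only on the class of $(x,x')$. Since $T=H(T)T=TH(T)$, each $T(x)$ is a union of blocks of $H(T)$, and the transpose of $T$ has the same stabilizer. For non-empty $A,B\subseteq X$, let $[A,B]$ be the union of the classes that meet $A\times B$.

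\begin{theorem}\label{kneser}
Let $A$ and $B$ be non-empty sets of points of a commutative association scheme and let $T=[A,B]$. Then
\[
\val T\ \ge\ |A|+|B|-\val H(T).
\]
\end{theorem}

If $X$ is an abelian group and the classes are the sets $\{(x,y):y-x=g\}$, then $\val[A,B]=|B-A|$ and this is Kneser's theorem.

For a non-empty relation $T$, define
\begin{align*}
\omega(T)&=\val T+\val H(T),\\
\Lambda(T)&=\max\{|A|+|B| : A,B\neq\emptyset,\ A\times B\subseteq T\}.
\end{align*}
Given non-empty sets $A,B$ of sizes $a,b$, we put
\[
\alpha_i=\frac{|R_i\cap(A\times A)|}{k_i},\qquad
\beta_i=\frac{|R_i\cap(B\times B)|}{k_i},\qquad
\gamma_i=\frac{|R_i\cap(A\times B)|}{k_i}.
\]
We write $\langle\varphi\rangle=\sum_ik_i\varphi_i$ and multiply sequences termwise. Thus $\langle\alpha\rangle=a^2$, $\langle\gamma\rangle=ab$ and $\langle1\rangle=v$. Also $\alpha_i,\gamma_i\le a=\alpha_0$, $\beta_i\le b=\beta_0$ and $\gamma_0=|A\cap B|$.

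\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item If $R_l\subseteq R_jR_i$, then $\gamma_l\ge\gamma_i-\min(a-\alpha_j,\,b-\beta_j)$.
\item $\langle\gamma^2\rangle\le\langle\alpha\beta\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose uniformly a triple with $(x',x)\in R_j$, $(x,y)\in R_i$ and $(x',y)\in R_l$. Each of the three pairs is uniformly distributed in its class. Hence the events $\{x'\in A,\ y\in B\}$, $\{x\in A,\ y\in B\}$ and $\{x\in A,\ x'\notin A\}$ have probabilities $\gamma_l/v$, $\gamma_i/v$ and $(a-\alpha_j)/v$. The second event lies in the union of the other two, so $\gamma_l\ge\gamma_i-(a-\alpha_j)$. As $R_l\subseteq R_iR_j$ too, the same argument with two points on the side of $B$ gives $\gamma_l\ge\gamma_i-(b-\beta_j)$.

(ii) The Bose--Mesner algebra has two orthogonal bases: the adjacency matrices of the classes, and the primitive idempotents $E_j$, of ranks $m_j$. Project the matrices $\one_A\one_A^{\top}$, $\one_B\one_B^{\top}$ and $\one_A\one_B^{\top}$ onto this algebra, and compute inner products in both bases. This gives
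\[
\frac{\langle\gamma^2\rangle}{v}=\sum_j\frac{|\one_A^{\top}E_j\one_B|^2}{m_j},\qquad
\frac{\langle\alpha\beta\rangle}{v}=\sum_j\frac{(\one_A^{\top}E_j\one_A)(\one_B^{\top}E_j\one_B)}{m_j}.
\]
Each $E_j$ is positive semidefinite, so the Cauchy--Schwarz inequality applies term by term.
\end{proof}

\begin{lemma}\label{master}
Let $g=\max_i\gamma_i$, let $0\le\theta<g$ and put $\ell=g-\theta$. Let $T$ be a relation containing every class with $\gamma_i>\theta$. Define
\[
\delta_i=\min(a-\alpha_i,\ b-\beta_i,\ \ell),\qquad \Delta=\langle\alpha(b-\beta-\delta)\rangle,
\]
so that $\Delta$ is a sum of non-negative terms. For $0<u<\ell$, put
\[
V_u=\bigcup_{\delta_i<u}R_i,\qquad W_u=\bigcup_{\gamma_i>u+\theta}R_i .
\]
\begin{enumerate}[(i)]
\item $V_uW_u\subseteq T$ and $\val V_u+\val W_u\le\Lambda(T)$.
\item $a\ell\,\bigl(a+b-\Lambda(T)\bigr)+\Delta\ \le\ \theta\bigl((a+g)v-2ab\bigr)$.
\item If $\theta=0$ and $a+b=\Lambda(T)$, then $\Delta=0$ and $\val V_u+\val W_u=\Lambda(T)$ for all but finitely many $u$.
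\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(i), every class $R_l\subseteq V_uW_u$ has $\gamma_l>\theta$. The relation $V_u$ is symmetric and contains $R_0$, and $W_u$ is non-empty. Hence $V_u(x)\times W_u(x)$ is a non-empty subset of $T$, which proves (i).

We integrate against the weight $a+\ell-2u$. It is positive on $(0,\ell)$ since $\ell\le a$, and its integral is $a\ell$. Using $\alpha_i\le a-\delta_i$ and then Lemma \ref{basic}(ii), we get
\begin{align*}
\int_0^\ell(a+\ell-2u)\val V_u\,du&=\langle(a-\delta)(\ell-\delta)\rangle\ \ge\ \langle\alpha(\ell-\delta)\rangle\\
&=a^2\ell-a^2b+\langle\alpha\beta\rangle+\Delta\ \ge\ a^2\ell-a^2b+\langle\gamma^2\rangle+\Delta .
\end{align*}
With $z_i=\max(\gamma_i-\theta,0)$, we also have
\[
\int_0^\ell(a+\ell-2u)\val W_u\,du=\langle z(a+\ell-z)\rangle .
\]
For each $i$,
\[
\gamma_i^2+z_i(a+\ell-z_i)\ \ge\ (a+g+\theta)\gamma_i-\theta(a+g).
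\]
Indeed, the two sides are equal if $\gamma_i\ge\theta$, and otherwise their difference is $(\theta-\gamma_i)(a+g-\gamma_i)\ge0$. Adding the two integrals and using $\langle\gamma\rangle=ab$ gives
\[
\int_0^\ell(a+\ell-2u)(\val V_u+\val W_u)\,du\ \ge\ a\ell(a+b)+\Delta-\theta\bigl((a+g)v-2ab\bigr).
\]
By (i), the integrand is at most $(a+\ell-2u)\Lambda(T)$. This proves (ii). It also proves (iii), since $\val V_u+\val W_u$ is a step function.
\end{proof}

For abelian groups, the next lemma is essentially a theorem of Mann \cite{Mann}.

\begin{lemma}\label{mann}
For every non-empty relation $T$, the number $\Lambda(T)$ is the maximum of $\omega(T_0)$ over the non-empty relations $T_0\subseteq T$.
\end{lemma}
\begin{proof}
If $T_0\subseteq T$ has stabilizer $H$, then $H(x)\times T_0(x)\subseteq T$, so $\omega(T_0)\le\Lambda(T)$. Conversely, take $A,B$ attaining $\Lambda(T)$ and let $T_0=[A,B]$. Then $a+b=\Lambda(T_0)$. Apply Lemma \ref{master} to $T_0$ with $\theta=0$. For small $u>0$, we have $W_u=T_0$, so $V_uT_0\subseteq T_0$. Thus $(x,x')\in V_u$ implies $T_0(x')\subseteq T_0(x)$, and therefore $V_u\subseteq H(T_0)$. Part (iii) now gives $\Lambda(T)=\val V_u+\val T_0\le\omega(T_0)$.
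\end{proof}

The following lemma is Kneser's lemma on unions (see \cite{Kneser,Ruzsa}), whose proof carries over from groups.

\begin{lemma}\label{union}
Non-empty relations $T_1,T_2$ satisfy $\omega(T_1\cup T_2)\ge\min(\omega(T_1),\omega(T_2))$.
\end{lemma}
\begin{proof}
Let $K_i=H(T_i)$, $h=\val(K_1\cap K_2)$ and $\val K_i=n_ih$, where we may assume $n_1\ge n_2$. Fix $x$ and put $Y_i=T_i(x)$. We may assume that there is a point $y\in Y_1\setminus Y_2$. Since $K_1\cap K_2\subseteq H(T_1\cup T_2)$, it is enough to show that $|Y_1\setminus Y_2|\ge(n_2-1)h$ or $|Y_2\setminus Y_1|\ge(n_1-1)h$.

As $K_1$ and $K_2$ commute, $K_1K_2$ is a parabolic. Its block containing $y$ is a grid with $n_2$ rows (blocks of $K_1$) and $n_1$ columns (blocks of $K_2$), in which a row and a column share $h$ points. Suppose that $Y_1$ contains $j_1$ rows and $Y_2$ contains $j_2$ columns, so $j_1\ge1$ and $j_2<n_1$. If both desired inequalities fail, then
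\[
j_1(n_1-j_2)<n_2-1\quad\text{and}\quad j_2(n_2-j_1)<n_1-1 .
\]
The first of these gives $j_1<n_2$ and $j_2>0$. Multiplying them contradicts the fact that $j(n-j)\ge n-1$ for $0<j<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kneser}]
We prove $a+b\le\omega(T)$ by induction on $\val T$. After transposing, we may assume $a\le b$. We may also assume $a+b>\val T+1$, so that $b>\frac12\val T$.

By Lemma \ref{mann}, there is $T_0\subseteq T$ with $\omega(T_0)=\Lambda(T)\ge a+b$. Put $H=H(T_0)$ and $Y=T\setminus T_0$. Since $\Lambda(T)\ge\val T+1$, we have $\val Y<\val H\le\val T_0$. Hence $\val Y<\frac12\val T<b$.

By Lemma \ref{union}, it suffices to show that each $(x,y)\in A\times B$ lies in a relation $T'\subseteq T$ with $\omega(T')\ge a+b$. If $(x,y)\in T_0$, take $T'=T_0$. Otherwise, let $P=H(x)$ and $Q=T_0(x)$. Then $P\times Q\subseteq T$ and $|P|+|Q|=\Lambda(T)$. As $B\subseteq T(x)$ and $b>\val Y$, the set $B\cap Q$ is non-empty. From $(A\cup P)\times(B\cap Q)\subseteq T$ we get $|A\setminus P|+|B\cap Q|\le|Q|$. So the sets $A'=A\cap P$ and $B'=B\setminus Q$, which contain $x$ and $y$ respectively, satisfy
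\[
|A'|+|B'|\ge a+b-\val T_0 .
\]
Let $Y'=[A',B']$ and $K=H(Y')$. Then $Y'\subseteq Y$ and $[K(A'),B']=Y'$. By induction, $|K(A')|+|B'|\le\val Y'+\val K$. The set $K(A')$ contains the disjoint sets $A'$ and $K(x)\setminus P$, and the latter has size $\val K-\val(H\cap K)$. Therefore
\[
a+b\le\val T_0+\val Y'+\val(H\cap K)\le\omega(T_0\cup Y'),
\]
and we take $T'=T_0\cup Y'$.
\end{proof}

\begin{corollary}
In a primitive commutative scheme, $\val[A,B]\ge\min(v,|A|+|B|-1)$ for all non-empty $A$ and $B$. Consequently, every graph formed by a union of classes of such a scheme has vertex-connectivity equal to its valency.
\end{corollary}
\begin{proof}
A non-empty relation other than $X\times X$ has stabilizer $R_0$. If $A$ and $B$ are the two sides of a vertex cut in a graph of valency $k$ formed by a union of classes, then $\val[A,B]\le v-k-1$. Hence $|A|+|B|\le v-k$.
\end{proof}

\section{Extendability of matchings in association schemes}

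From now on the scheme is symmetric, and $G=(X,R_1)$ is a connected graph of valency $k$. We write $\sigma=\sigma(G)$ for the number in \eqref{sigma}. Subsection \ref{tools} collects the tools. In Subsection \ref{critical} we prove the theorem on factor-criticality, and in Subsections \ref{ext} and \ref{forbidden} we treat extendability without and with forbidden edges.

\subsection{Main tools}\label{tools}

Let $H\ne X\times X$ be a parabolic. Since $G$ is connected, $H$ does not contain $R_1$, so its blocks are independent sets. If $P=H(x)$, then $N(P)=H(R_1(x))$ by commutativity. Thus $N(P)$ is a union of blocks, and its size $\val(R_1H)\ge k$ does not depend on $x$. If $N(P)$ is a single block, then $H$ has just two blocks, and these are the color classes of a bipartition of $G$. Otherwise $|N(P)|-|P|\ge|N(P)|/2\ge k/2$. It follows that
\begin{equation}\label{range}
\sigma=0\ \text{ if $G$ is bipartite},\qquad k/2\le\sigma\le k-1\ \text{ otherwise},
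\end{equation}
and that $\sigma=k-1$ if the scheme is primitive.

\begin{lemma}\label{twosets}
Let $T_1=(X\times X)\setminus R_1$ and $T_2=T_1\setminus R_0$. Then $\Lambda(T_1)=v-\sigma$. If $G$ is not complete, then $\Lambda(T_2)\le v-k$.
\end{lemma}
\begin{proof}
Let $T_0\subseteq T_1$ be a non-empty relation with stabilizer $H$, and let $P=H(x)$. The set $T_0(x)$ is a union of blocks and misses $R_1(x)$, so it misses $N(P)$. Thus $P\neq X$ and $\omega(T_0)\le v-|N(P)|+|P|\le v-\sigma$. If $T_0\subseteq T_2$, then $T_0(x)$ misses $P$ as well, and $\omega(T_0)\le v-|N(P)|\le v-k$. Now apply Lemma \ref{mann}. The value $v-\sigma$ is attained by $P$ and $X\setminus N(P)$ for a suitable block $P$.
\end{proof}

The second statement says that $G$ is $k$-connected, which is the theorem of Li and Zhang \cite{LiZhang} for symmetric schemes. We use it to bound edge cuts with two large sides, a problem raised for distance-regular graphs in \cite[Section 4]{CKL}.

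\begin{lemma}\label{cuts}
Let $J$ be a positive integer and let $Jk/2\le|C|\le v-Jk/2$. Then $\partial C>\frac{J}{2(J+1)}k^2$. In particular, $\partial C>k^2/4$ if both sides of the cut have at least $k/2$ vertices, and $\partial C>k^2/3$ if both have at least $k$ vertices.
\end{lemma}
\begin{proof}
We may assume that $a=|C|\le v/2$. Take $A=B=C$ in Section 2 and put $f=\partial C/k=a-\alpha_1>0$. Let $\varepsilon=\min_i\alpha_i$ and $z=a-\varepsilon$. Then $z>0$, because $\langle\alpha\rangle=a^2<av$.

By Lemma \ref{basic}(i), a class whose pairs are at distance $j$ in $G$ has $\alpha_i\ge a-jf$. If $j\ge1$ and $jf<z$, then $j$ is therefore less than the diameter. In that case the vertices at distance $j$ from a given vertex form a vertex cut, and there are at least $k$ of them. Hence
\begin{equation}\label{spheres}
a^2-\varepsilon v=\langle\alpha-\varepsilon\rangle\ \ge\ z+k\sum_{j\ge1}\max(z-jf,0).
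\end{equation}
Put $h=Jk/2$ and suppose that $f\le h/(J+1)$.

If $z\le h$, then the left side of \eqref{spheres} is
\[
zv-a(v-a)\le h^2-v(h-z)\le2hz-h^2 .
\]
Keeping $J$ terms of the sum shows that the right side is at least $z+2hz-h^2$, a contradiction.

If $z>h$, then the left side is $z^2-\varepsilon(v-2a+\varepsilon)\le z^2$. By the trapezoid rule for a convex function, the sum is at least $z^2/(2f)-z/2$. So the right side is at least $z+z^2+z(z-h)/J$, again a contradiction.
\end{proof}

We also need two classical results. A graph is called factor-critical if it is $1$-factor-critical.

\begin{theorem}[Tutte, Gallai, Edmonds; see {\cite[Theorem 2.2.3]{Diestel}}]\label{tutte}
A graph of even order with no perfect matching has a vertex set $S_0$ whose deletion leaves at least $|S_0|+2$ components, all of them factor-critical.
\end{theorem}

\begin{theorem}[Plummer \cite{P86}]\label{hall}
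Let $1\le t<v/2$. A connected bipartite graph with color classes of size $v/2$ is $t$-extendable if and only if $|N(A)|\ge|A|+t$ for every non-empty subset $A$ of one color class with $|A|\le v/2-t$.
\end{theorem}

\subsection{The factor-criticality of graphs in association schemes}\label{critical}

\begin{theorem}\label{main}
Let $G$ be a connected graph in a symmetric association scheme. Let $0\le p\le v-2$ and $p\equiv v\pmod2$. Then $G$ is $p$-factor-critical if and only if $p\le\sigma(G)$.
\end{theorem}
\begin{proof}
Suppose first that $p>\sigma$, and let $P$ be a block with $|N(P)|=|P|+\sigma$. If $p\le v-|P|$, delete $p$ vertices outside $P$, including $\sigma+1$ vertices of $N(P)$. The independent set $P$ then has fewer than $|P|$ neighbors. If $p>v-|P|$, delete $p$ vertices so that only a subset of $P$ remains. In neither case is there a perfect matching.

The converse is clear when $k\le2$, so let $k\ge3$. Assume that $|U|=p\le\sigma$ and that $G-U$ has no perfect matching. Apply Theorem \ref{tutte} to $G-U$ and put $S=U\cup S_0$. Let $I$ be the set of isolated vertices of $G-S$ and let $C_1,\dots,C_r$ be its other components. Then
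\begin{equation}\label{barrier}
|I|+r\ge2\qquad\text{and}\qquad |S|-|I|\le\sigma+r-2 .
\end{equation}
Let $C_j$ have order $s_j$ and average degree $d_j$. The number $s_j$ is odd and at least $3$, and $C_j$ is a triangle if $s_j=3$. Put
\[
f_j=\frac{\partial C_j}{k}=\frac{s_j(k-d_j)}{k},\qquad F=f_1+\dots+f_r,
\]
and number the components so that $f_1\ge\dots\ge f_r$. We will apply Lemma \ref{master} to sets $A,B$ that are unions of components of $G-S$. For such sets, $k\alpha_1$ is the sum of $s_jd_j$ over the $C_j$ contained in $A$. Also, $b-\beta_1=\partial B/k$ is $|I\cap B|$ plus the sum of $f_j$ over the $C_j$ contained in $B$, and likewise for $a-\alpha_1$.

\medskip
\noindent\textbf{Case $r\le1$.} Here $I\ne\emptyset$ and $I\times(X\setminus S)\subseteq T_1$. Lemma \ref{twosets} gives $|S|-|I|\ge\sigma$, contrary to \eqref{barrier}.

\medskip
\noindent\textbf{Case $r=2$.} Let $A=I\cup C_1$ and $B=I\cup C_2$. Then $A\times B\subseteq T_1$, and \eqref{barrier} forces $a+b=v-\sigma=\Lambda(T_1)$. By Lemma \ref{master}(iii), $\Delta=0$. Since $\alpha_1>0$, this implies
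\[
\delta_1=b-\beta_1=|I|+f_2>|I|=\gamma_0 .
\]
Choose $u$ with $\gamma_0<u<\delta_1$ and $\val V_u+\val W_u=\Lambda(T_1)$. Then $R_1\not\subseteq V_u$ and $R_0\not\subseteq W_u$. So $V_u(W_u\cup R_0)\subseteq T_1$, and the sets $V_u(x)$ and $W_u(x)\cup\{x\}$ contradict the definition of $\Lambda(T_1)$.

\medskip
\noindent\textbf{Case $r\ge3$.} We find one component that satisfies two incompatible inequalities.

\smallskip
\emph{Step 1: counting edges.} The edges leaving $S$ give $|S|\ge|I|+F$. By \eqref{barrier} and $\sigma\le k-1$,
\begin{equation}\label{count}
\sum_{j=1}^r(f_j-1)\le k-3 .
\end{equation}
A vertex of another component and its $k$ neighbors all lie outside $C_j$. So Lemma \ref{cuts} gives $f_j>k/3$ if $s_j\ge k$. If $s_j<k$, then $kf_j\ge s_j(k+1-s_j)\ge2(k-1)$. In both cases $f_j>1$, and \eqref{count} shows that $k\ge4$. The same bounds now give $f_j\ge3/2$ for all $j$ (when $k=4$, use that $kf_j$ is an integer). For $j\ge3$, inequality \eqref{count} gives $3(f_j-1)\le k-3$. Hence
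\begin{equation}\label{small}
f_j\le k/3\quad\text{and}\quad s_j<k\qquad\text{for } j\ge3 .
\end{equation}

\smallskip
\emph{Step 2: the first inequality.} Let $A=I\cup C_3\cup\dots\cup C_r$ and $B=X\setminus S$. As $A\subseteq B$, we have $g=\gamma_0=a$. Apply Lemma \ref{master} with $T=T_1$ and
\[
\theta=\gamma_1=\alpha_1=\frac1k\sum_{j\ge3}s_jd_j ,
\]
which lies strictly between $0$ and $a$. Here $\ell=a-\theta$ and $b-\beta_1=\ell+f_1+f_2$. The term of $\Delta$ with $i=1$ shows that $\Delta\ge\theta D$, where $D=k(f_1+f_2)$. Put $w=a+b-\Lambda(T_1)=a+\sigma-|S|$. Lemma \ref{master}(ii) gives
\[
a(a-\theta)w+\theta D\le2\theta a|S|=2\theta a(a+\sigma-w).
\]
Rearranging and using $(a\sigma-D)^2\ge0$, we obtain
\[
a(a+\theta)w\le\theta(2a^2+2a\sigma-D)\le\theta a^2(2+\sigma^2/D).
\]
Thus $w<\theta(2+\sigma^2/D)$. On the other hand, $w\ge\sum_{j\ge3}(s_j-1)$ by \eqref{barrier}. So for some $j\ge3$,
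\[
s_j-1<\frac{s_jd_j}{k}\Bigl(2+\frac{\sigma^2}{D}\Bigr).
\]
Fix this $j$ and write $C,s,d,f$ for $C_j,s_j,d_j,f_j$. Put $\xi=d/k$ and $\rho=d/s<1$. Since $D\ge2kf=2s(k-d)$ and $\sigma\le k-1$,
\begin{equation}\label{first}
s-1<\frac{2sd}{k}+\frac{d(k-1)^2}{2k(k-d)}<2s\xi+\frac{d}{2(1-\xi)} .
\end{equation}
Note also that $f=k\xi(1-\xi)/\rho$.

\smallskip
\emph{Step 3: $C$ is dense.} Suppose that $\rho\le1/2$. By \eqref{small}, $\xi<1/2$ and $\xi(1-\xi)\le1/6$, so $\xi<2/9$. Then \eqref{first} gives $s-1<4s/9+9s/28$, whence $s<5$. But then $C$ is a triangle and $\rho=2/3$. This contradiction shows that $\rho>1/2$.

By Mantel's theorem, $C$ contains a triangle. Since $R_1$ is a class, every edge of $G$ lies in the same number $\lambda\ge1$ of triangles. Let $y\in S$. The graph induced on $N(y)$ is $\lambda$-regular, and in it the vertices of $I$ have all their neighbors in $S$. Hence $|N(y)\cap S|\ge|N(y)\cap I|$. Summing over $y$ improves the edge count to $|S|\ge2|I|+F$. With \eqref{barrier}, this gives
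\begin{equation}\label{Ibound}
|I|\le k+r-3-F .
\end{equation}

\smallskip
\emph{Step 4: the second inequality.} Apply Lemma \ref{master} to $A=C$ and $B=X\setminus(S\cup C)$, with $T=T_2$ and $\theta=0$. Now $\ell\le s$, $\delta_1\le a-\alpha_1=f$ and $b-\beta_1=|I|+F-f$. Hence $\Delta\ge sd\,(|I|+F-2f)$. Lemma \ref{master}(ii), Lemma \ref{twosets} and \eqref{barrier} give
\[
\rho\,(|I|+F-2f)\le\frac{\Delta}{s\ell}\le|S|-k\le|I|+r-3 .
\]
Eliminating $|I|$ by \eqref{Ibound}, we get $F-2\rho f\le(1-\rho)k+(2-\rho)(r-3)$. Since $F\ge3f+\frac32(r-3)$ and $\rho>1/2$, it follows that
\begin{equation}\label{second}
(3-2\rho)f\le(1-\rho)k .
\end{equation}

\smallskip
\emph{Step 5: the contradiction.} As $\rho>1/2$, inequality \eqref{second} gives $f<k/4$. By Lemma \ref{cuts}, $s<k/2$, so $\xi<1/2$. Writing $\eta=3-2\rho$ and using \eqref{second} again,
\[
\xi(1-\xi)\le\frac{\rho(1-\rho)}{3-2\rho}=1-\frac14\Bigl(\eta+\frac3\eta\Bigr)\le1-\frac{\sqrt3}{2}<\frac4{25}\cdot\frac{21}{25}.
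\]
Thus $\xi<4/25$. Since $d\le s-1$, inequality \eqref{first} gives $s-1<8s/25+25(s-1)/42$, that is, $89s<425$. Therefore $s=3$ and $d=2$, and $\xi<4/25$ means $k\ge13$. The first inequality in \eqref{first} now reads
\[
2<\frac{12}{k}+1+\frac1{k(k-2)},
\]
which is false for $k\ge13$. This completes the proof.
\end{proof}

\subsection{Lower bounds for the extendability}\label{ext}

Deleting the endpoints of a matching, and one more vertex when $v$ is odd, we obtain the following from Theorem \ref{main}.

\begin{corollary}\label{nonbip}
Let $G$ be a connected non-bipartite graph in a symmetric association scheme. If $v$ is even, then $G$ is $\lfloor\sigma/2\rfloor$-extendable. If $v$ is odd, then $G$ is $\lfloor(\sigma-1)/2\rfloor$-near-extendable.
\end{corollary}

In the bipartite case the extendability can be found exactly. We exclude $K_{k,k}$, whose extendability is $k-1$.

\begin{theorem}\label{bip}
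Let $G$ be a connected bipartite graph in a symmetric association scheme, other than $K_{k,k}$. Let $\tau$ be the minimum of $|N(P)|-|P|$ over the blocks $P$ that lie in a color class and satisfy $|N(P)|<v/2$. Then the extendability of $G$ equals $\tau$, and $k/2\le\tau\le k-1$.
\end{theorem}
\begin{proof}
The bounds on $\tau$ follow as in \eqref{range}. Let $T$ be the relation formed by the non-adjacent pairs at odd distance. Let $T_0\subseteq T$ be non-empty and let $P$ be the block of $H(T_0)$ containing $x$. Then $P$ lies in the color class of $x$, while $T_0(x)$ and $N(P)$ are disjoint subsets of the other color class. Hence $|N(P)|<v/2$ and $\omega(T_0)\le v/2-\tau$. By Lemma \ref{mann}, $\Lambda(T)\le v/2-\tau$. Equality is attained by a block realizing $\tau$ and its non-neighbors in the other color class. Finally, the condition in Theorem \ref{hall} is equivalent to $\Lambda(T)\le v/2-t$.
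\end{proof}

\begin{theorem}\label{bounds}
Let $G$ be a connected graph of even order and valency $k$ in a symmetric association scheme. Then $G$ is $\lfloor k/4\rfloor$-extendable. It is $(\lceil k/2\rceil-1)$-extendable in each of the following cases:
\begin{enumerate}[(i)]
\item the scheme is primitive;
\item $G$ is bipartite;
\item $G$ is distance-regular with diameter at least $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
A $t$-extendable graph is $(t-1)$-extendable \cite{P80}. So everything except the non-bipartite case of (iii) follows from \eqref{range}, Corollary \ref{nonbip} and Theorem \ref{bip}. In that case we show that $\sigma=k-1$ in the distance scheme of $G$.

Suppose that a parabolic $H\ne X\times X$ contains the pairs at distance $2$. If $G$ has no triangles, then any two vertices joined by a walk of even length are in one block, which is impossible as $G$ is not bipartite. Otherwise, take a geodesic $x_0x_1x_2x_3$ and a common neighbor $y$ of $x_0$ and $x_1$. Either $y$ and $x_0$ are both at distance $2$ from $x_2$, or $y$ and $x_1$ are both at distance $2$ from $x_3$. So some block contains an edge, which is also impossible.

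Thus no two vertices of a block $P\neq X$ have a common neighbor. Hence $|N(P)|=k|P|$ and $\sigma=k-1$.
\end{proof}

Part (iii) is the conjecture of Cioab\u{a}, Koolen and Li \cite{CKL}. The bound in (i) is attained by the primitive triangular graphs of even order \cite{CL}.

The bound $\lfloor k/4\rfloor$ is also sharp, so the conjectured bound does not extend to all imprimitive schemes. Replace each vertex of an odd cycle by an independent set of even size $m$, and each edge by $K_{m,m}$. The result is a graph of valency $k=2m$ in a wreath product scheme. Every perfect matching has exactly $m/2$ edges between two consecutive independent sets, so the extendability is $k/4$.

\subsection{Extending matchings with forbidden edges}\label{forbidden}

The property $E(m,n)$ of Porteous and Aldred \cite{PA} requires that every matching of size $m$ extend to a perfect matching that avoids any given disjoint matching of size $n$. The study of this property in association schemes was proposed in \cite[Section 4]{CKL}. For strongly regular graphs, see \cite{Rom}. The valency forces $m<k$, but $n$ can be much larger.

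\begin{theorem}\label{Emn}
Let $G$ be a connected graph of even order and valency $k\ge12$ in a symmetric association scheme. Let $M$ and $L$ be edge-disjoint matchings of sizes $m$ and $n$, where
\[
m+\frac{2n}{k}\le\frac{k}{10}.
\]
Then $G$ has a perfect matching that contains $M$ and is disjoint from $L$.
\end{theorem}
\begin{proof}
Suppose that $G-V(M)-L$ has no perfect matching.

First let $G$ be bipartite, with color classes $X_0$ and $X_1$. By Hall's theorem, there are non-empty sets $A\subseteq X_0$ and $B\subseteq X_1$ with $|A|+|B|>v/2-m$ such that all edges between them belong to $L$. Let $C=A\cup(X_1\setminus B)$. Each vertex is on at most one edge of $L$, so $C$ and its complement both have at least $k$ vertices. Moreover,
\[
\partial C\le k(v/2-|A|-|B|)+2n\le k(m-1)+2n<k^2/3,
\]
contrary to Lemma \ref{cuts}.

Now let $G$ be non-bipartite. Theorem \ref{tutte} gives a set $S\supseteq V(M)$ such that $G-S-L$ has a set $I$ of isolated vertices and $r$ other components $C_j$, each with at least $3$ vertices, where
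\[
|I|+r\ge2\qquad\text{and}\qquad z:=|S|-|I|\le2m+r-2 .
\]
Take $(A,B)=(I,X\setminus S)$ if $I\ne\emptyset$, and $(A,B)=(C_1,X\setminus(S\cup C_1))$ otherwise. Then $v-|A|-|B|=z$, and the number $e$ of ordered adjacent pairs in $A\times B$ is at most $2n$.

The bipartite double cover of $G$ is a connected graph of valency $k$ in the direct product of our scheme with the scheme on $\{0,1\}$. In it, the set $(A\times\{0\})\cup((X\setminus B)\times\{1\})$ and its complement both have at least $k$ vertices, and there are $kz+2e$ edges between them. Lemma \ref{cuts} gives $z>k/3-4n/k$.

Next, $\partial C_j\ge5k/2$ in $G$ for every $j$. If $|C_j|\le k/2$, this follows from $\partial C_j\ge|C_j|(k+1-|C_j|)\ge3(k-2)$. Otherwise it follows from Lemma \ref{cuts}, since at least $k$ vertices lie outside $C_j$. Counting the edges leaving $S$ gives $kz\ge5kr/2-2n$. Therefore
\[
2m-2\ge z-r\ge\frac{3z}{5}-\frac{4n}{5k}>\frac k5-\frac{16n}{5k},
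\]
which contradicts the hypothesis.
\end{proof}

\section{Final Remarks}

Theorem \ref{main} shows that factor-criticality in a symmetric scheme is determined by the intersection numbers. This is not so for extendability, since the Shrikhande graph and the $4\times4$ lattice graph have the same parameters but extendabilities $2$ and $3$ \cite{CL}. For non-bipartite graphs we have proved sharp lower bounds only, and an exact formula would have to involve the local structure, as it does in \cite{Rom}.

The constants in Theorem \ref{Emn} have not been optimized, and we do not know whether $k^2$ is the correct order for $n$. Some restriction on $n$ is necessary. In an Odd graph, the edges between sets that both miss a fixed point form a matching, and deleting it leaves a bipartite graph with unequal color classes.

Theorem \ref{kneser} applies to arbitrary unions of classes, whereas the proof of Theorem \ref{main} uses that the edges form a single class. We leave open whether every graph of valency $k$ formed by a union of classes of a primitive symmetric scheme is $p$-factor-critical for all $p<k$ of the right parity. It would also be of interest to describe the pairs $A,B$ that attain equality in Theorem \ref{kneser}. Besides arithmetic progressions, they include the case where $A=B$ is a maximum clique of a lattice graph or of a large triangular graph.

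\end{document}
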